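\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\dq}{\operatorname{det}_{\mathbf q}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The right-quantum Sylvester identity]{A short proof of the multiparameter right-quantum Sylvester identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka extended Sylvester's determinantal identity to multiparameter right-quantum matrices. We give a short self-contained proof, which consists of one pairing of terms in a partial trace and one column operation. The argument applies to all minors and needs a weaker condition on the parameters. We show that this condition is the best possible.
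\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\subsection{Sylvester's identity.}
Take a matrix $A=(a_{ij})_{m\times m}$ and an integer $n$ with $0\le n<m$. Write $A_0$ for the upper left $n\times n$ block of $A$. For $i,j>n$, write $a_{i*}$ for the row $(a_{i1},\ldots,a_{in})$ and $a_{*j}$ for the column with entries $a_{1j},\ldots,a_{nj}$. The classical identity, as it appears for instance in \cite{bareiss}, evaluates the determinant of the minors that border $A_0$.

\begin{thm}[Sylvester]
If the entries of $A$ commute, then
$$\det\left(\det\begin{pmatrix} A_0 & a_{*j}\\ a_{i*} & a_{ij}\end{pmatrix}\right)_{n<i,j\le m}=(\det A_0)^{m-n-1}\det A.$$
\end{thm}

Non-commutative versions were found by Gelfand and Retakh \cite{gr} for quasideterminants and by Krob and Leclerc \cite{kl} for quantum matrices. Konvalinka \cite{kon} used lattice paths to prove a version for $I-A$, where $A$ is a multiparameter right-quantum matrix. Chervov, Falqui and Rubtsov \cite{cfr} later gave an algebraic proof for the case in which all the parameters are $1$.

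\subsection{Main result.}
Let $R$ be an associative $\C$-algebra with unit, and let $q_{ij}$, $1\le i<j\le m$, be non-zero complex numbers. A matrix $A$ over $R$ is \emph{$\bq$-right-quantum} if
\begin{align}
a_{jk}a_{ik}&=q_{ij}a_{ik}a_{jk} && (i<j), \label{rq1}\\
a_{ik}a_{jl}-q_{ij}^{-1}a_{jk}a_{il}&=q_{kl}q_{ij}^{-1}a_{jl}a_{ik}-q_{kl}a_{il}a_{jk} && (i<j,\ k<l). \label{rq2}
\end{align}
The determinants in the next statement are those of \cite{kon}; they are written out in Section~\ref{dets}.

\begin{thm}[$\bq$-right-quantum Sylvester identity] \label{main}
Let $A$ be $\bq$-right-quantum, and suppose that there are numbers $q_1,\ldots,q_n$ with
\begin{equation} \label{hyp}
q_{kj}=q_k\qquad\text{for all } k\le n<j.
\end{equation}
Put $Q=\diag(q_1,\ldots,q_n)$, and assume that $Q-A_0$ and $\dq(I-A_0)$ are invertible. Define $C=(c_{ij})_{n<i,j\le m}$ by
$$c_{ij}=-\dq(I-A_0)^{-1}\cdot\dq\begin{pmatrix} I-A_0 & -a_{*j}\\ -a_{i*} & -a_{ij}\end{pmatrix}.$$
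Then
\begin{equation} \label{sylv}
\dq(I-A_0)^{-1}\cdot\dq(I-A)=\dq(I-C).
\end{equation}
\end{thm}

Konvalinka's theorem \cite[Theorem 1.3]{kon} is the case in which $q_1=\cdots=q_n$ and $R$ is the algebra of formal power series in the $a_{ij}$ modulo \eqref{rq1}--\eqref{rq2}. In that algebra both inverses exist automatically, as geometric series, because the constant terms are $Q$ and $1$.

The known algebraic proofs \cite{cfr,cfrs,jlz} concern the determinant of a matrix that is itself right-quantum. They do not apply directly to \eqref{sylv}, because $I-A$ is in general not $\bq$-right-quantum: relation \eqref{rq1} for its first column would force $(1-q_{12})a_{21}=0$. We work instead with a partial trace on the quantum exterior algebra, for which only the relations of $A$ are needed.

Section~\ref{alg} sets up the notation, and Section~\ref{proof} contains the proof, which relies on no earlier determinantal identity. Section~\ref{sharp} shows that \eqref{hyp} cannot be relaxed. Section~\ref{final} compares the proof with earlier ones and gives the sources of its ideas.

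\section{Algebraic framework} \label{alg}

\subsection{Determinants.} \label{dets}
Write $[n]=\set{1,\ldots,n}$ and $H=\set{n+1,\ldots,m}$. Let $B=(b_{ij})$ be any square matrix over $R$ whose rows and columns are indexed by a subset of $[m]$. For sets of indices $U$ and $V=\set{j_1<\cdots<j_r}$ of the same size, put
\begin{equation} \label{minor}
\dq B_{U,V}=\sum_{(i_1,\ldots,i_r)}\Bigg(\prod_{s<t,\ i_s>i_t}\big(-q_{i_ti_s}^{-1}\big)\Bigg)\,b_{i_1j_1}\cdots b_{i_rj_r},
\end{equation}
where the sum is over all orderings of $U$. The empty minor is $1$.

In \cite[\S\S 2.2 and 9]{kon}, the $\bq$-determinant of a matrix such as $I-B$ is obtained from the ordinary column expansion by giving each resulting word in the $b_{ij}$ the $q$-factors that it has in \eqref{minor}. Collecting the words according to the columns they use, we get
\begin{equation} \label{char}
\dq(I-B)=\sum_V(-1)^{|V|}\dq B_{V,V}.
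\end{equation}
This is the meaning of $\dq(I-A)$, $\dq(I-A_0)$ and $\dq(I-C)$; as in \cite{kon}, the last of these is weighted as an expression in the $c_{ij}$. For $U,V\subseteq H$ with $|U|=|V|$, let
$$D_{U,V}=\sum_{J\subseteq[n]}(-1)^{|J|}\dq A_{J\cup U,\,J\cup V},\qquad D=D_{\varnothing,\varnothing}=\dq(I-A_0).$$
Under the same convention, the bordered determinant in Theorem~\ref{main} is $-D_{\set i,\set j}$. Thus
\begin{equation} \label{cij}
c_{ij}=D^{-1}D_{\set i,\set j}.
\end{equation}

\begin{exm}
For $n=1$ and $m=3$ the definitions read
\begin{gather*}
c_{ij}=(1-a_{11})^{-1}\big(a_{ij}-a_{11}a_{ij}+q_{1i}^{-1}a_{i1}a_{1j}\big),\\
\dq(I-C)=1-c_{22}-c_{33}+c_{22}c_{33}-q_{23}^{-1}c_{32}c_{23}.
\end{gather*}
\end{exm}

\subsection{The exterior algebra.}
Following Manin \cite{manin}, let $\Lambda$ be the algebra obtained from $R$ by adjoining variables $\xi_1,\ldots,\xi_m$ that commute with $R$ and satisfy
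\begin{equation} \label{xi}
\xi_k^2=0,\qquad \xi_l\xi_k=-q_{kl}^{-1}\xi_k\xi_l\quad(k<l).
\end{equation}
For $V=\set{j_1<\cdots<j_r}$ we write $\xi_V=\xi_{j_1}\cdots\xi_{j_r}$, and likewise for other indexed families. The $\xi_V$, $V\subseteq[m]$, form a basis of $\Lambda$ over $R$. Degree always means degree in the $\xi_i$.

Encode the columns of an arbitrary matrix $B$ as $\beta_j=\sum_i\xi_ib_{ij}$. Multiplying out and sorting the $\xi_i$ produces exactly the factors in \eqref{minor}, so
\begin{equation} \label{wedge}
\beta_V=\sum_{|U|=|V|}\xi_U\dq B_{U,V}.
\end{equation}

For the columns of $A$ we write $\alpha_j=\sum_{i=1}^m\xi_ia_{ij}$. If $i<j$, the coefficient of $\xi_i\xi_j$ in $\alpha_k\alpha_l$ is $a_{ik}a_{jl}-q_{ij}^{-1}a_{jk}a_{il}$. Hence \eqref{rq1} and \eqref{rq2} say that the $\alpha_k$ obey the same relations as the $\xi_k$:
\begin{equation} \label{alpha}
\alpha_k^2=0,\qquad \alpha_l\alpha_k=-q_{kl}^{-1}\alpha_k\alpha_l\quad(k<l).
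\end{equation}

\section{Proof of the identity} \label{proof}

Let $\Lambda_H$ be the subalgebra of $\Lambda$ generated by $R$ and the $\xi_i$ with $i\in H$. Each $f\in\Lambda$ can be written uniquely as $\sum_{J\subseteq[n]}\xi_Jg_J$ with $g_J\in\Lambda_H$, and we denote $g_J$ by $[\xi_J]f$. Define the \emph{partial trace} $T\colon\Lambda\to\Lambda_H$ by
$$T(f)=\sum_{J\subseteq[n]}(-1)^{|J|}\,[\xi_J](\alpha_Jf).$$
This map is additive, and $T(fg)=T(f)g$ for $g\in\Lambda_H$. For $V\subseteq H$, formula \eqref{wedge} applied to $\alpha_J\alpha_V=\alpha_{J\cup V}$ gives
\begin{equation} \label{trace}
T(\alpha_V)=\sum_{U\subseteq H,\ |U|=|V|}\xi_UD_{U,V};\qquad\text{in particular, } T(1)=D.
\end{equation}

\begin{lemma} \label{key}
For $V\subseteq H$ and $k\in[n]$ we have $T(\alpha_V\alpha_k)=q_k\,T(\alpha_V\xi_k)$.
\end{lemma}

\begin{proof}
On the left, subsets of $[n]$ that contain $k$ contribute nothing, since $\alpha_k$ is repeated. On the right, subsets that omit $k$ contribute nothing, since every monomial contains $\xi_k$. So we pair the term of $J\subseteq[n]\setminus\set k$ on the left with the term of $J'=J\cup\set k$ on the right.

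Let $s$ be the scalar with $\xi_J\xi_k=s\,\xi_{J'}$ given by \eqref{xi}. By \eqref{alpha}, also $\alpha_J\alpha_k=s\,\alpha_{J'}$. Put $r=|V|$ and $g=[\xi_J](\alpha_{J'}\alpha_V)$, so that $g\in\Lambda_H$ is homogeneous of degree $r+1$. By \eqref{hyp}, we have $\alpha_V\alpha_k=(-q_k)^{-r}\alpha_k\alpha_V$ and $g\,\xi_k=(-q_k)^{-r-1}\xi_k\,g$. Therefore
\begin{align*}
[\xi_J](\alpha_J\alpha_V\alpha_k)&=s\,(-q_k)^{-r}g,\\
[\xi_{J'}](\alpha_{J'}\alpha_V\xi_k)=[\xi_{J'}](\xi_J\,g\,\xi_k)&=s\,(-q_k)^{-r-1}g.
\end{align*}
The first quantity is $-q_k$ times the second, and they enter $T$ with opposite signs.
\end{proof}

The lemma lets us add right multiples of the columns $\alpha_k-q_k\xi_k$ to the last factor inside $T$. We use this to clear the first $n$ entries of that factor.

\begin{prop} \label{minors}
Under the assumptions of Theorem~\ref{main}, we have
$$D_{U,V}=D\cdot\dq C_{U,V}$$
for all $U,V\subseteq H$ with $|U|=|V|$.
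\end{prop}

\begin{proof}
For $j\in H$, let $x_{1j},\ldots,x_{nj}\in R$ be the entries of the column $x_{*j}=(Q-A_0)^{-1}a_{*j}$, and put
\begin{equation} \label{gamma}
\gamma_j=\alpha_j+\sum_{k=1}^n(\alpha_k-q_k\xi_k)\,x_{kj}.
\end{equation}
The coefficients of $\xi_1,\ldots,\xi_n$ in $\gamma_j$ form the column $a_{*j}+(A_0-Q)x_{*j}=0$, so $\gamma_j\in\Lambda_H$. Lemma~\ref{key} and the right $\Lambda_H$-linearity of $T$ now give, for every $V\subseteq H$,
\begin{equation} \label{step}
T(\alpha_V\alpha_j)=T(\alpha_V\gamma_j)=T(\alpha_V)\,\gamma_j.
\end{equation}
Starting from $T(1)=D$ and adding the elements of $V$ in increasing order, we obtain
\begin{equation} \label{product}
T(\alpha_V)=D\,\gamma_V.
\end{equation}
For $V=\set j$ this says, by \eqref{trace} and \eqref{cij}, that $\gamma_j=\sum_{i\in H}\xi_ic_{ij}$. So the $\gamma_j$ encode the columns of $C$. For general $V$, the coefficient of $\xi_U$ in \eqref{product} is then $D_{U,V}$ on the left, by \eqref{trace}, and $D\cdot\dq C_{U,V}$ on the right, by \eqref{wedge}.
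\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Split each subset of $[m]$ into its parts in $[n]$ and in $H$. By \eqref{char} and Proposition~\ref{minors},
\[
\dq(I-A)=\sum_{V\subseteq H}(-1)^{|V|}D_{V,V}=D\sum_{V\subseteq H}(-1)^{|V|}\dq C_{V,V}=D\cdot\dq(I-C).\qedhere
\]
\end{proof}

\begin{rmk} \label{byproducts}
Two of the main intermediate results of \cite{kon} come out as by-products. First, the coefficient of $\xi_i$ in \eqref{gamma} is
$$c_{ij}=a_{ij}+a_{i*}(Q-A_0)^{-1}a_{*j}.$$
Second, \eqref{step} gives $T(\alpha_i\alpha_j)=D\gamma_i\gamma_j$ for all $i,j\in H$. The $\gamma_j$ therefore inherit the relations \eqref{alpha}, which means that $C$ is $\bq$-right-quantum.
\end{rmk}

\section{The condition on the parameters} \label{sharp}

Konvalinka shows by a computation with $n=1$ and $m=3$ that some restriction on the parameters is needed \cite[end of \S 9]{kon}. For $n=1$ his condition coincides with \eqref{hyp}. Placed inside a larger matrix, his example yields exactly \eqref{hyp}.

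\begin{prop}
Identity \eqref{sylv} holds in the algebra of formal power series in the $a_{ij}$ modulo \eqref{rq1}--\eqref{rq2} if and only if the parameters satisfy \eqref{hyp}.
\end{prop}

\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity, fix $k\le n<i<j$. Take the skew polynomial ring in $x,y,z$ with
$$xy=q_{ki}q_{ij}^{-1}\,yx,\qquad xz=q_{ki}q_{kj}\,zx,\qquad yz=q_{kj}q_{ij}\,zy,$$
and factor out the monomials of length at least $4$. In the quotient, $xyz\ne0$. Substitute $a_{ik}=x$, $a_{ji}=y$, $a_{kj}=z$, and $0$ for all other entries. The three displayed relations are the only non-trivial instances of \eqref{rq1}--\eqref{rq2}, and long words vanish, so the substitution is an algebra homomorphism.

After the substitution $D=1$, and the only non-zero entries of $C$ are $c_{ji}=y$ and $c_{ij}=q_{ki}^{-1}xz$. Hence
$$\dq(I-A)=1-q_{ki}^{-1}q_{kj}^{-1}\,xyz,\qquad \dq(I-C)=1-q_{ij}^{-1}c_{ji}c_{ij}=1-q_{ki}^{-2}\,xyz.$$
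So \eqref{sylv} forces $q_{ki}=q_{kj}$.
\end{proof}

\section{Final remarks} \label{final}

\subsection{}
The only earlier proof of \eqref{sylv} with general parameters that we know of is the one in \cite{kon}. It combines the Gelfand--Retakh identity with a weighted formula for the entries of an inverse matrix, which is derived from the ``$1=q$'' principle of Foata and Han \cite{fh} in the multiparameter form of Konvalinka and Pak \cite{kp}. This formula is applied to submatrices of $A$, to submatrices of $C$, and, in a strengthened form, to the bordered matrices. Before it can be applied to $C$, one must prove that $C$ is $\bq$-right-quantum, and this is done by a weighted switching argument on sequences of lattice steps.

None of these steps occurs in Section~\ref{proof}. In particular, no relations among the $c_{ij}$ are needed, because \eqref{wedge} holds for every matrix.

\subsection{}
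The argument closest to ours is the one for $q_{ij}=1$ in \cite[\S 5.4]{cfr}. There, Sylvester's identity is deduced from a Schur complement formula. That formula rests on the invariance of the column determinant of a right-quantum matrix under right multiplication by a block upper unitriangular matrix; see Chervov and Falqui \cite[Lemma 6]{cf}. The column operation \eqref{gamma} is taken from that idea. Indeed, when all $q_{ij}=1$,
$$T(f)=[\xi_{[n]}]\big((\xi_1-\alpha_1)\cdots(\xi_n-\alpha_n)f\big),$$
and Lemma~\ref{key} just says that a determinant with a repeated column vanishes. We claim nothing new in that case.

For other parameters, the elements $\xi_k-\alpha_k$ need not square to zero. Our contribution is Lemma~\ref{key}, which shows that the column operation survives with $Q-A_0$ in place of $I-A_0$. One could instead try to transfer the case $q_{ij}=1$ by the principle of \cite{fh,kp}. That principle relies on the weights being multiplicative on words whose row indices are a rearrangement of their column indices, and the words in $c_{ij}$, $i\ne j$, are not of this kind. Such a route would thus need the proof for $q_{ij}=1$, the principle, and a further computation of weights.

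\subsection{}
The Sylvester identities in \cite[Theorem 4.10]{cfrs} (one parameter) and \cite[Theorem 3.7]{jlz} (many parameters) are statements about $\dq A$, not about $\dq(I-A)$. The first is deduced from a Schur complement theorem. The second is reached through analogues of Jacobi's ratio theorem, Cayley's complementary identity and Muir's law.

\subsection{}
The description \eqref{alpha} of right-quantum matrices and the formula \eqref{wedge} are due to Manin \cite{manin}. The reading of $\dq(I-A)$ as an alternating sum of traces on exterior powers is familiar from work on the quantum MacMahon master theorem \cite{glz,hl}, and Lemma~\ref{key} is a twisted form of the cyclic property of a supertrace. For matrices with commuting entries, the connection between partial supertraces on an exterior algebra and Schur complements appears in Kerler and Wang \cite[\S 4]{kw}.

\end{document}
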